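# Molecular chaos for three-dimensional Coulomb particles without cut-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ point particles in $\mathbb R^3$ with the exact Coulomb or Newton force in mean-field scaling, with no noise and with independent initial data. He and Lin recently showed that, on a time interval independent of $N$, these particles follow the Vlasov–Poisson characteristics up to a mean-square error of order $N^{-1/2+\varepsilon}$. On the same interval, and for smooth data with flat zeros, we prove two independence properties that lie beyond this resolution.

First, any $k\le N^{3/5-\varepsilon}$ particles are asymptotically independent in total variation. This was known for $k\le N^{1/2-\varepsilon}$.

Second, Boltzmann's molecular chaos hypothesis holds for binary encounters at distance $N^{-\beta}$, for every $\beta\in(\frac13,\frac{19}{30})$.

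## 1 Introduction

This paper deals with the particle system
$$\dot X_i=V_i,\qquad \dot V_i=F_i:=\frac1N\sum_{j\ne i}K(X_i-X_j),\qquad K(x)=\pm\frac{x}{|x|^3},\tag{1.1}$$
where the initial phases $Z_i(0)=(X_i(0),V_i(0))\in\mathbb R^6$ are independent with density $f_0$. Its mean-field limit is the Vlasov–Poisson equation
$$\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad E=K*\rho,\qquad\rho=\int f\,dv.\tag{1.2}$$
Let $\bar Z_i$ be the characteristic of (1.2) issued from $Z_i(0)$. He and Lin [10, 11] proved that, for $T\le T_0(f_0)$ and with high probability,
$$\sum_{i=1}^N\sup_{t\le T}|Z_i(t)-\bar Z_i(t)|^2\le N^{\varepsilon}.\tag{1.3}$$

The collisional theory of plasmas and star clusters assumes more than the mean-field limit. It postulates that two particles which are about to meet are independent, and that their impact parameter is uniformly distributed. Estimate (1.3) cannot decide this at distances below $N^{-1/2}$, where moving each particle by the permitted error could create or destroy all the encounters. The same threshold limits the number of particles known to be jointly independent: the total variation bound of [10, 11] tends to zero only for $k\le N^{1/2-\varepsilon}$. Our objective is to cross this threshold in both questions.

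Our first result (Theorem 3.3) concerns the law $P_N^{(k)}(t)$ of $k$ particles. For every $\gamma>\frac25$ there is $c>0$ such that
$$\sup_{t\le T}d_{TV}\big(P_N^{(k)}(t),f_t^{\otimes k}\big)\le C\Big(N^{-c}+\sqrt{kN^{\gamma-1}}\Big).$$
Our second result (Theorem 4.2) concerns binary encounters at distance $b=N^{-\beta}$, with $\frac13<\beta<\frac{19}{30}$. Their empirical measure, divided by $N^2b^2$, converges to Boltzmann's collision flux
$$f_t(x,v)\,f_t(x,v')\,\big((v-v')\cdot n\big)_+\,dt\,dx\,dv\,dv'\,dn.$$

The proof is a bootstrap on the logarithm $L_t$ of the likelihood ratio between the $N$-particle law and a product law. As long as $L_t\le H$, Liouville's theorem excludes at time $t$ every event whose probability for independent particles is much smaller than $e^{-H}$. We can then restart the characteristics from the true configuration at time $t$. Over a short window they predict the positions much better than $\bar Z_i$ does, and this gives a better bound on $L$. Two difficulties arise.

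- At probability $e^{-H}$, about $H$ particles may form an arbitrary cluster, which ruins the usual bounds for sums over pairs. We therefore prove deviation estimates that hold after about $H$ labels have been deleted (Proposition 2.4).
- A strongly deflected particle is badly predicted, and could meet a new partner in every window. We bound the number of its encounters by using a second, longer window (Lemma 3.2).

We do not expect the exponents $\frac35$ and $\frac{19}{30}$ to be optimal. The natural limit of both is $1$, and we do not reach it. The time interval is that of (1.3), which is the only result on (1.1) that we use.

**Literature.** For smooth forces the mean-field limit goes back to Braun and Hepp [2] and Dobrushin [3]. Hauray and Jabin [9] treated singularities $|x|^{-\alpha}$ with $\alpha<1$. For the Coulomb force with a cut-off we refer to Lazarovici and Pickl [14], Graß [8], and Feistl-Held and Pickl [7], who reach the radius $N^{-5/12+\sigma}$. Without cut-off, the planar case is due to Duerinckx and Jabin [4] and the three-dimensional case to He and Lin [10, 11].

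The question of how many particles remain independent, known as the size of chaos, was studied for regular interactions in [1, 15]. Closest to the present work, Duerinckx and Jabin [5] proved convergence of the likelihood ratio for short times. They deduced chaos for $k=o(N)$ and Poisson statistics for close pairs. In dimension three their result requires $\alpha<9-\sqrt{51}\approx1.859$, and they point out that the Coulomb exponent $\alpha=2$ is critical for their approach.

Several ideas below come from earlier work. Comparison with a product law through entropy is the method of Yau [16] and of Jabin and Wang [12]. Integration of the force over short time windows is used in [9], and the gain from time averaging is central in [4, 5]. Comparison with independent characteristics, with particles sorted into good and bad ones, follows [7, 8, 14]. The deletion argument is a variant of the Rödl–Ruciński method, see [13]. The entropy inequalities that we use can be found in [6].

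**Plan of the paper.** Section 2 contains the assumptions, the notations and three preliminary estimates. In Section 3 we bound the likelihood ratio and deduce the size of chaos. Section 4 deals with close encounters. The deviation estimate with deletion is proved in Appendix A, and the long-range part of the force is treated in Appendix B.

## 2 Notations and preliminaries

### 2.1 Notations and definitions

- A *characteristic* is a solution of $\ddot Y=E(t,Y)$. We write $z=(x,v)$ and $\bar Z_i=(\bar X_i,\bar V_i)$, and we set $\delta_i=\sup_{t\le T}|Z_i(t)-\bar Z_i(t)|$.
- $\Omega_\varepsilon$ is the event that (1.1) has a collision-free solution on $[0,T]$ and that $\sum_i\delta_i^2\le N^\varepsilon$.
- $P_N^{(k)}(t)$ is the law of $(Z_1(t),\dots,Z_k(t))$. The particles are sent to a cemetery point if the solution has ceased to exist.

We work under the following assumption.

**Assumption $(\mathbf A_T)$.**

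- $(\mathbf A^{i})$ The function $f_0\in C_c^\infty(\mathbb R^6)$ is a probability density with flat zeros: $|\partial^\alpha f_0|\le C_{\alpha,\kappa}f_0^{1-\kappa}$ for all $\alpha$ and all $\kappa\in(0,1)$. Equation (1.2) has a smooth compactly supported solution on $[0,T]$.
- $(\mathbf A^{ii})$ For each $\varepsilon\in(0,\frac1{12})$ there are $c,C>0$ such that $\mathbb P(\Omega_\varepsilon)\ge1-CN^{-c}$.

The bump function $\exp(-1/(1-|z|^2))$ and its images under diffeomorphisms have flat zeros. The rest of the assumption is supplied by the following result.

**Theorem 2.1** (He and Lin; Theorem A(i) of [10] and of [11]). *For either sign of $K$ and every probability density $f_0\in C_c^\infty(\mathbb R^6)$, there is an explicit $T_0(f_0)>0$ such that, for $T\le T_0(f_0)$, the smooth solution of (1.2) exists on $[0,T]$ and $(\mathbf A^{ii})$ holds.*

The field $E$ has bounded space derivatives of all orders. Hence there is $C_0\geq 1$ with the following property. If $Y$ is the characteristic through $Z_i(t_0)$, then for $t_0\le t\le T$,
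$$|(Y,\dot Y)-Z_i|+|(Y,\dot Y)-\bar Z_i|\le C_0\delta_i,\qquad|Y(t)-X_i(t)|\le C_0(t-t_0)\delta_i.\tag{2.1}$$

**Parameters.** We fix $\eta\in(0,\frac1{100})$, and then $\varepsilon>0$ much smaller than $\eta$. We write $A\lesssim B$ when $A\le N^{C\varepsilon}B$ for all large $N$, where $C$ is a numerical constant independent of $\varepsilon$ and $\eta$. In particular, logarithms are absorbed. We set
$$H=N^{\frac25+2\eta},\qquad\tau=N^{-\frac13},\qquad s=N^{-\frac2{15}},\qquad M=H/\tau=N^{\frac{11}{15}+2\eta},$$
$$\delta_-=N^{-\frac13-\eta},\qquad\delta_+=\ell_*=N^{-\frac3{10}},\qquad r=4C_0\tau\delta_+=4C_0N^{-\frac{19}{30}}.$$

**The likelihood ratio.** Let $\mathcal B\subset\mathbb R^6$ be the centred ball of radius $R=N^\varepsilon$. On $\Omega_\varepsilon$, all particles stay in $\mathcal B$ for $N$ large. With $\vartheta=N^{-3}$, define
$$g_t=\frac{(f_t+\vartheta)\mathbf 1_{\mathcal B}}{1+\vartheta|\mathcal B|},\qquad\varphi_t=\log(f_t+\vartheta),\qquad a=\nabla_v\varphi,$$
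$$L_t=\sum_{i=1}^N\big(\varphi_0(Z_i(0))-\varphi_t(Z_i(t))\big).$$
The function $\varphi$ is constant along characteristics. By $(\mathbf A^i)$, its derivatives of orders $1$ to $3$ are $\lesssim1$. For every $(t,x)$ we have
$$\int a\,f_t\,dv=\int a\,(f_t+\vartheta)\,dv=0,\tag{2.2}$$
because both integrands are $v$-gradients of compactly supported functions.

### 2.2 Preliminary lemmas

**Lemma 2.2.** *For $N$ large, every $t\le T$ and every Borel set $\mathcal A\subset\mathcal B^N$,*
$$\mathbb P\big(\Omega_\varepsilon,\ L_t\le H,\ Z(t)\in\mathcal A\big)\le2e^H\,g_t^{\otimes N}(\mathcal A).$$

*Proof.* On its domain, the map $Z(0)\mapsto Z(t)$ is injective and preserves volume. On the event considered,
$$\prod_if_0(Z_i(0))\le e^{L_t}\prod_i(f_t+\vartheta)(Z_i(t))\le e^H(1+N^{-2})^N\,g_t^{\otimes N}(Z(t)).$$
A change of variables concludes the proof. ∎

We turn to pairs of characteristics. Let $I\subset[0,T]$ be an interval with left endpoint $t_I$ and length at most $\lambda$, where $\lambda^2\|\nabla E\|_\infty\le\frac18$. Given $z,z'$, let $\xi$ be the difference of the two characteristics with these states at time $t_I$. Let $t_*$ be the first minimiser of $|\xi|$ on $I$, and set $p=|\xi(t_*)|$ and $w=|\dot\xi(t_*)|$. For $\omega\ge\ell/\lambda$, define
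$$\mathcal C(\ell,\omega)=\{(z,z'):\ |\xi(t)|\le\ell\text{ and }|\dot\xi(t)|\le\omega\text{ for some }t\in I\},$$
$$\mu=N\lambda\ell^2\omega(\omega\wedge1)^3,\qquad\theta=\frac1{N\ell\omega}.$$
We will use repeatedly that
$$\theta\mu\le\lambda\ell,\qquad N\theta^2\mu\le\lambda.\tag{2.3}$$

**Lemma 2.3.**

(i) *Let $\ell\geq p$, and let $\omega$ be the smallest of the numbers $2^k\ell/\lambda$, $k\ge0$, such that $\omega\ge w$. Then $(z,z')\in\mathcal C(\ell,\omega)$, and $\{t\in I:|\xi(t)|\le\ell\}$ lies in an interval of length $8\ell/\omega$. If moreover $p>\ell/2$, then*
$$\frac1N\int_I|\xi|^{-2}\,dt\le C\theta,\qquad\frac1N\int_I|\xi|^{-3}\,dt\le\frac{C\theta}\ell.$$

(ii) *If $z'$ has law $g_{t_I}$ or $f_{t_I}$, then $\mathbb P\big((z,z')\in\mathcal C(\ell,\omega)\big)\le C\mu/N$ for every $z$.*

*Proof.* By minimality, $(t-t_*)\,\xi(t_*)\cdot\dot\xi(t_*)\ge0$ on $I$. So the tangent line at $t_*$ has norm at least $(p+w|t-t_*|)/\sqrt2$. Since $|\ddot\xi|\le\|\nabla E\|_\infty|\xi|$, the path differs from this line by at most $\frac18(p+w|t-t_*|)$. Thus
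$$|\xi(t)|\ge\tfrac12\big(p+w|t-t_*|\big)\qquad\text{on }I.$$
Point (i) follows, because either $\omega=\ell/\lambda$ or $w>\omega/2$.

For (ii), take a grid of $I$ with mesh $\ell/\omega$. It has at most $2\lambda\omega/\ell$ points. If $(z,z')\in\mathcal C(\ell,\omega)$, then $|\xi|\le4\ell$ and $|\dot\xi|\le2\omega$ at some grid point. The transported law of $z'$ has bounded densities, both in phase space and in space. So each grid point contributes a probability at most $C\ell^3(\omega\wedge1)^3$. ∎

Let now $\lambda\in\{\tau,4\tau,s\}$. A *scale* is a number $\ell=2^kr\le8\ell_*$ with $k\geq0$. A *class* is a pair $c=(\ell,\omega)$, where $\ell$ is a scale, $\omega=2^k\ell/\lambda$ with $k\ge0$, and either $k=0$ or $\omega\le6R$. Characteristics issued from $\mathcal B$ have relative speed at most $3R$, so the $\omega$ of Lemma 2.3(i) always defines a class. There are $O(\log^2N)$ classes, and they satisfy $\mu_c\lesssim N^{4/15}$.

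**Proposition 2.4.** *Let $h$ be a kernel on $\mathcal B^2$ with $|h|\le\sum_c\kappa_c\mathbf 1_{\mathcal C_c}$, and set*
$$U=\sum_c\kappa_c(1+\mu_c),\qquad Q=N\sum_c\kappa_c^2\,\mu_c(1+\mu_c).$$
*Let $z_1,\dots,z_N$ be independent with law $g=g_{t_I}$. With probability at least $1-e^{-2H}$, there is a set of labels $A_I^0$ with $N-|A_I^0|\lesssim H$ such that:*

(a) *$\#\{j\in A_I^0:(z,z_j)\in\mathcal C_c\}\lesssim1+\mu_c$ for all $c$ and all $z\in\mathcal B$;*

(b) *$\#\{i\ne j\in A_I^0:(z_i,z_j)\in\mathcal C_c\}\lesssim N\mu_c+H$ for all $c$;*

(c) *$\big|\sum_{i\ne j\in A_I^0}h(z_i,z_j)-N^2\iint h\,dg\,dg\big|\lesssim\sqrt{QH}+UH$.*

The proof is in Appendix A. A configuration with these properties is called *typical for $I$*.

## 3 The size of chaos

### 3.1 Setting and preliminaries

A label $i$ is *good* if $\delta_i\le\delta_-$, and *bad* otherwise. We denote the two sets of labels by $G$ and $B$. On $\Omega_\varepsilon$,
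$$\#\{i:\delta_i>\delta\}\lesssim\delta^{-2},\qquad\sum_{i\in B}\delta_i\lesssim\delta_-^{-1}.\tag{3.1}$$

Let $\chi$ be smooth and radial, with $0\le\chi\le1$, $\chi=1$ for $|x|\le\frac12$ and $\chi=0$ for $|x|\ge1$. Split $K=K^<+K^>$, where $K^<=K\chi(\cdot/\ell_*)$, and split $F_i$ and $E$ accordingly. Since $K^<$ is odd and $\rho$ is Lipschitz, $|E^<|\le C\ell_*^2$. Write $\bar a_i(t)=a(t,\bar Z_i(t))$. The next result is proved in Appendix B.

**Proposition 3.1.** *There is an event $\mathcal R$ of probability at least $1-CN^{-1/5}$ such that, on $\mathcal R\cap\Omega_\varepsilon$ and for all $t\le T$:*

(i) *every ball of radius $\ell\ge\tau$ contains $\lesssim N\ell^3$ of the points $X_i(t)$, $i\in G$;*

(ii) *$|F_i^>-E^>(X_i)|\lesssim\delta_-+e_i(t)$ for $i\in G$, where $\sum_{i\in G}e_i(t)\lesssim\delta_-^{-1}$;*

(iii) *$\big|\sum_{i\in G}\int_0^t\bar a_i\cdot(F_i^>-E^>(X_i))\,du\big|\lesssim N^{2/5}$.*

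Fix $t\le T$ and let $t_k=\min(k\tau,t)$. The intervals $I=[t_k,t_{k+1}]$ are the *short windows*, for which $\lambda=\tau$. Blocks $J$ of $\lfloor s/\tau\rfloor$ consecutive short windows are the *long windows*, for which $\lambda=s$. The last block may be shorter.

For a window $I$ of either kind, $Y_i^I$ is the characteristic through $Z_i(t_I)$, and $\xi_{ij}^I=Y_i^I-Y_j^I$. For a short window we set
$$W_{ij}^I=\frac1N\int_I|\xi_{ij}^I|^{-2}\,\mathbf 1_{\{|\xi_{ij}^I|\le2\ell_*\}}\,dt.$$

Suppose that $Z(t_J)$ is typical for the long window $J$, with $h=0$. Let $A_J$ be the set of labels $j\in A_J^0$ with $\delta_j\le N^{-1/5}$. A *triple* is $(I,i,j)$, where $I\subset J$ is a short window, $i\ne j$ are in $A_J$, $j\in B$ and $\delta_i\le\delta_j$.

The *level* of $j$ is the smallest $\delta=2^k\delta_+$, $k\geq0$, with $\delta\ge\delta_j$. Let $\varrho_\delta$ be the scale in $[16C_0s\delta,32C_0s\delta)$. Note that $\varrho_\delta\lesssim\tau$. The triple is *near* if $|\xi_{ij}^J|\le\varrho_\delta$ somewhere on $I$. By (2.1), for every triple,
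$$|\xi_{ij}^I-\xi_{ij}^J|\le\varrho_\delta/4\qquad\text{on }I.\tag{3.2}$$

**Lemma 3.2.** *On $\Omega_\varepsilon$, the following bounds hold in such a long window.*

(i) *There are $\lesssim sM$ near triples with $\delta_j>\delta_+$, and $\lesssim sN^{4/5+2\eta}$ near triples in all.*

(ii) *The sum of $W_{ij}^I$ over the triples that are not near is $\lesssim sN^{2/5}$.*

*Proof.* Let $S\subset A_J$ have at most $m$ elements, and let $\ell$ be a scale. By Proposition 2.4(a) and (b), the number of pairs of $A_J\times S$ that lie in $\mathcal C(\ell,\omega)$ is
$$\lesssim\min\big(m(1+\mu),\,N\mu+H\big)\le m\mu+m^{3/4}(N\mu)^{1/4}+H.$$
In particular, $\lesssim m(1+Ns\ell^2)$ pairs of $A_J\times S$ have $p\le\ell$.

To each such pair, Lemma 2.3(i) attaches an interval of length $8\ell/\omega\le8s$. We sum over $\omega$, using $\mu\le Ns\ell^2\min(\omega,\omega^4)$. The total length of these intervals is
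$$\mathcal O(m,\ell)\lesssim mNs\ell^3+m^{3/4}N^{1/2}s^{1/4}\ell^{3/2}+Hs.\tag{3.3}$$

*Proof of (i).* Take for $S$ the bad labels of level $\delta$ in $A_J$, and $\ell=\varrho_\delta$. The number of near triples of this level is $\lesssim m(1+Ns\ell^2)+\mathcal O(m,\ell)/\tau$.

If $\delta>\delta_+$, then $m\lesssim\delta^{-2}$ and $\ell\lesssim s\delta\lesssim\tau$. The count is then
$$\lesssim\delta^{-2}+Ns^3+N^{1/2}s^{7/4}/\tau+Hs/\tau\lesssim N^{3/5}+sM\lesssim sM.$$
If $\delta=\delta_+$, then $m\lesssim N^{2/3+2\eta}$ and $\ell\lesssim N^{-13/30}$. The count is then
$$\lesssim m+m^{3/4}N^{3/20}+sM\lesssim N^{2/3+2\eta}=sN^{4/5+2\eta}.$$
There are $O(\log N)$ levels, which proves (i).

*Proof of (ii).* If a triple is not near, (3.2) gives $|\xi_{ij}^I|\ge\frac34|\xi_{ij}^J|$ on $I$. So the sum is at most $C\sum_\ell\mathcal O(|B|,\ell)/(N\ell^2)$, where $\ell$ runs over the scales larger than $N^{-13/30}$. By (3.3), this is
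$$\lesssim s\big(N^{11/30+2\eta}+N^{19/60+2\eta}+HN^{-2/15}\big)\lesssim sN^{2/5}.\qquad∎$$

### 3.2 Convergence

**Theorem 3.3.** *Assume $(\mathbf A_T)$.*

(i) *For $\eta\in(0,\frac1{100})$ and $\varepsilon$ small enough, there are $c,C>0$ such that, for all $t\le T$,*
$$\mathbb P\Big(\Omega_\varepsilon,\ \max_k|L_{t_k}|\le N^{\frac25+2\eta}\Big)\ge1-CN^{-c}.$$

(ii) *For every $\gamma>\frac25$, there are $c,C>0$ such that, for all $1\le k\le N$,*
$$\sup_{t\le T}d_{TV}\big(P_N^{(k)}(t),f_t^{\otimes k}\big)\le C\Big(N^{-c}+\sqrt{kN^{\gamma-1}}\Big).$$

**Remark 3.4.** Estimate (1.3) alone gives $|L_t|\lesssim\sum_i\delta_i\lesssim N^{1/2}$. The improvement comes from cancellations in this sum, including cancellations among encounters at distances smaller than the $\delta_i$.

**Remark 3.5.** By Theorem 2.1, the result holds unconditionally for $T\le T_0(f_0)$ and for both signs, whenever $f_0$ has flat zeros. In the repulsive case it also holds for any $T$ and sufficiently dilute data, by Remark 1 of [10].

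*Proof.* We begin by choosing the kernel to which Proposition 2.4 is applied on a short window $I$.

A pair with $p\le2\ell_*$ is given a *type* $(\ell,\omega)$. Here $\ell$ is the smallest scale with $\ell\ge p$, and $\omega$ is as in Lemma 2.3(i). The pair is *close* if $\ell=r$ or $\theta>\delta_-$. We set
$$h_I(z,z')=\mathbf 1_{\{\text{not close}\}}\,\frac1N\int_Ia(t,Y,\dot Y)\cdot K^<(\xi)\,dt,$$
where $Y$ is the characteristic through $z$. A pair which has a type and is not close satisfies
$$p>r,\qquad|h_I|\lesssim W\le C\theta\le C\delta_-.$$
So we may take $\kappa_c\lesssim\theta_c\mathbf 1_{\{\theta_c\le\delta_-\}}$, and (2.3) gives
$$U\lesssim\delta_-+\tau\ell_*\lesssim\delta_-,\qquad Q\lesssim\tau+N\tau^2\ell_*^2\lesssim N^{-4/15}.\tag{3.4}$$

Without the indicator, the kernel would have mean zero by (2.2). To bound the mean of the part that was removed, we apply Lemma 2.3 to all dyadic $\ell\le r$ and to the types with $\theta>\delta_-$. With (2.3), this gives
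$$N^2\Big|\iint h_I\,dg\,dg\Big|\lesssim\tau\big(Nr+\delta_-^{-1}\big)\lesssim\tau N^{11/30}.\tag{3.5}$$

**Step 1: the bootstrap.** By Lemma 2.2 and Proposition 2.4, the following holds outside an event of probability $O(Ne^{-H})$. If $\Omega_\varepsilon$ occurs and $L_{t_k}\le H$, then $Z(t_k)$ is typical for the windows that start at $t_k$.

We work on $\Omega_\varepsilon\cap\mathcal R$, outside this event. Assume that $|L_{t_l}|\le H$ for all $l\le k$, which is true for $k=0$. We will show that
$$|L_{t_{k+1}}|\lesssim N^{\frac25+\eta}.\tag{3.6}$$
For $\varepsilon$ small compared with $\eta$, this implies $|L_{t_{k+1}}|\le H$, and (i) follows by induction. Below, $\sum_I$ runs over the short windows contained in $[0,t_{k+1}]$. There are $\lesssim1/\tau$ of them.

**Step 2: expansion on a window.** Since $\varphi_0(Z_i(0))=\varphi_t(\bar Z_i(t))$, the bad labels contribute $\lesssim\delta_-^{-1}$ to $L$ by (3.1).

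Let $i$ be good, and set
$$\zeta=Z_i-(Y_i^I,\dot Y_i^I),\qquad q=\nabla_z\varphi(t,Y_i^I,\dot Y_i^I),\qquad a_i^I=a(t,Y_i^I,\dot Y_i^I).$$
Let $\mathsf D$ be the differential of the vector field $(v,E)$ along $Y_i^I$. Then
$$\dot q=-\mathsf D^{\mathsf T}q,\qquad\dot\zeta=\mathsf D\zeta+(0,F_i-E(X_i))+O(\delta_i^2).$$
Also $\zeta(t_I)=0$ and $|\zeta|\le C_0\delta_i$. We differentiate $q\cdot\zeta$ and expand $\varphi$ at the right endpoint of $I$. This shows that the increment of $\varphi_t(Z_i(t))$ over $I$ equals
$$S_{i,I}:=\int_Ia_i^I\cdot(F_i-E(X_i))\,dt,$$
up to an error $\lesssim\delta_i^2$. It also shows that
$$|S_{i,I}|\lesssim\delta_-.\tag{3.7}$$
The errors add up to $\lesssim1/\tau$. It remains to bound $\sum_I\sum_{i\in G}S_{i,I}$, and we split $S_{i,I}=S_{i,I}^>+S_{i,I}^<$.

**Step 3: the long-range part.** By (2.1), $|a_i^I-\bar a_i|\lesssim\delta_-$. Proposition 3.1(ii) and (iii) then yield
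$$\Big|\sum_I\sum_{i\in G}S_{i,I}^>\Big|\lesssim N^{2/5}+\delta_-\big(N\delta_-+\delta_-^{-1}\big)\lesssim N^{2/5}.$$

**Step 4: flagged particles.** For $I\subset J$, let $A_I=A_I^0\cap A_J$, and let $D_I$ be its complement. By (3.1), $|D_I|\lesssim H$. We *flag* a good label $i$ in $I$ in the following three cases.

- (F1) $i\in D_I$, or $X_i$ comes within distance $\tau$ of $X_j$ during $I$, for some $j\in D_I$.
- (F2) $i\in A_I$ forms a close pair with some $j\in A_I$.
- (F3) $i\in A_I$ and $\min_I|\xi_{ij}^I|\le4C_0\tau\delta_j$, for some $j\in A_I$ with $\delta_j>\delta_+$.

In case (F1), $|X_i-X_j|\le3R\tau$ at time $t_I$. As $N\tau^3=1$, Proposition 3.1(i) gives $\lesssim H$ such labels per window.

In case (F2), Proposition 2.4(b) and (2.3) give $\lesssim\tau(N^2r^2+\delta_-^{-2})+H\lesssim H$ labels per window.

In case (F3), the triple $(I,i,j)$ is near by (3.2), and Lemma 3.2(i) applies.

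So there are $\lesssim M$ flagged couples $(i,I)$ in all. By (3.7) and Proposition 3.1(ii),
$$\sum_{(i,I)\text{ flagged}}|S_{i,I}^<|\lesssim M\delta_-+\delta_-^{-1}\lesssim N^{2/5+\eta}.$$

**Step 5: pairs with a bad member.** Let $\Sigma$ be the sum of $W_{ij}^I$ over all $I$ and all pairs in $A_I$ that are not close and have a bad member. We order each pair so that $\delta_i\le\delta_j$.

The triples that are not near contribute $\lesssim N^{2/5}$ by Lemma 3.2(ii).

For near triples we use $W\le C\theta$, and we compare $\theta$ with $u=N^{-2/5-\eta}$. Those with $\theta\le u$ contribute $\lesssim uN^{4/5+2\eta}$ by Lemma 3.2(i). By Proposition 2.4(b) and (2.3), the others contribute
$$\lesssim\frac1\tau\sum_{c:\ u<\theta_c\le\delta_-}\theta_c\,(N\mu_c+H)\lesssim\frac1u+M\delta_-.$$
Hence $\Sigma\lesssim N^{2/5+\eta}$.

**Step 6: particles that are not flagged.** Let $i$ be good and not flagged in $I$. The term $E^<$ contributes in total $\lesssim N\ell_*^2=N^{2/5}$. We examine the short-range force exerted on $i$ by a particle $j$.

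• Let $j\in D_I$. Then $|X_i-X_j|\ge\tau$ on $I$. By Proposition 3.1(i), the sum of $N^{-1}|K^<(X_i-X_j)|$ over all such $i$ is $\lesssim\ell_*$. The total contribution of these terms is $\lesssim H\ell_*$.

• Let $j\in A_I$. Since (F2) and (F3) fail, $\min_I|\xi_{ij}^I|\ge4C_0\tau\max(\delta_i,\delta_j)$. By (2.1),
$$|X_i-X_j-\xi_{ij}^I|\le2C_0\tau\max(\delta_i,\delta_j)\le\tfrac12|\xi_{ij}^I|\qquad\text{on }I.$$
If $j$ is bad, the term is therefore $\lesssim W_{ij}^I$, and the total is $\lesssim\Sigma$.

If $j$ is good, we use $|\nabla K^<|\le C|x|^{-3}\mathbf 1_{\{|x|\le\ell_*\}}$ and Lemma 2.3(i). The term equals $h_I(Z_i(t_I),Z_j(t_I))$, up to an error $\lesssim\tau\delta_-\theta/\ell$. By Proposition 2.4(b) and (2.3), these errors add up to
$$\lesssim\delta_-\sum_{c:\ \theta_c\le\delta_-}\frac{\theta_c}{\ell}\,(N\mu_c+H)\lesssim N\tau\delta_-+\frac{H\delta_-^2}r\lesssim N^{2/5}.$$

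• We are left with the sum of $h_I$ over the pairs $(i,j)$ of good labels in $A_I$ with $i$ not flagged. We complete it to the sum over all pairs in $A_I^0$. By Proposition 2.4(a), each row and each column of this matrix has absolute sum $\lesssim U\lesssim\delta_-$. So the flagged labels and the labels of $A_I^0\setminus A_I$ cost $\lesssim M\delta_-$ in total. The bad labels of $A_I$ cost $\lesssim\Sigma$.

Finally, Proposition 2.4(c), (3.4) and (3.5) give
$$\sum_I\Big|\sum_{i\ne j\in A_I^0}h_I\Big|\lesssim N^{11/30}+\frac{\sqrt{N^{-4/15}H}}\tau+M\delta_-\lesssim N^{2/5+\eta}.$$
This proves (3.6), and hence (i).

**Proof of (ii).** Choose $\eta$ with $\frac25+2\eta\le\gamma$. Let $\tilde P$ be the law of $Z(t)$ conditioned on $\Omega_\varepsilon\cap\{L_t\le H\}$. It is exchangeable, and by (i) it is within $CN^{-c}$ of the law of $Z(t)$ in total variation.

By Lemma 2.2, $\tilde P\le4e^Hg_t^{\otimes N}$. So its relative entropy with respect to $g_t^{\otimes N}$ is at most $H+\log4$. Relative entropy with respect to a product measure is superadditive over disjoint blocks of coordinates. Hence the $k$-th marginal of $\tilde P$ has relative entropy at most $2k(H+\log4)/N$.

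We conclude by Pinsker's inequality and the bound $d_{TV}(g_t^{\otimes k},f_t^{\otimes k})\le kN^{-2}$. ∎

## 4 Close encounters

### 4.1 Setting and preliminaries

Let $b=N^{-\beta}$ with $\frac13<\beta<\frac{19}{30}$. Recall that $\tau=N^{-1/3}$ is the time needed to travel the interparticle distance.

**Definition 4.1.** Let $i\ne j$ and $t\in[\tau,T]$. We call $(i,j,t)$ a *binary encounter at distance $b$* if:

(i) $|X_i-X_j|>b$ on $[t-\tau,t)$, and $|X_i(t)-X_j(t)|=b$;

(ii) no third particle comes within distance $b$ of $X_i$ or $X_j$ during $[t-\tau,t]$.

Two encounters of the same particle are separated by more than $\tau$. We write $n=(X_j(t)-X_i(t))/b$, and we define
$$\langle\nu_N,\psi\rangle=\frac1{N^2b^2}\sum_{(i,j,t)}\psi\big(t,X_i(t),V_i(t),V_j(t),n\big).$$
We set $\nu_N=0$ if the solution does not exist on $[0,T]$.

### 4.2 Convergence

**Theorem 4.2.** *Assume $(\mathbf A_T)$, and let $\frac13<\beta<\frac{19}{30}$. Let $\psi$ be a Lipschitz function on $(0,T)\times\mathbb R^9\times\mathbb S^2$, with compact support in $\{(v-v')\cdot n>0\}$. Then, in probability,*
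$$\langle\nu_N,\psi\rangle\longrightarrow\int\psi(t,x,v,v',n)\,f_t(x,v)\,f_t(x,v')\,(v-v')\cdot n\ dt\,dx\,dv\,dv'\,dn.$$

**Remark 4.3.** The new range is $\beta\ge\frac12$, where $b$ is below the resolution of (1.3). Definition 4.1 counts binary encounters only. We do not prove that the other contacts are negligible in number.

*Proof.* Choose $\eta$ so small that $\frac{11}{15}+3\eta<2-2\beta$ and $\eta<2\beta-\frac23$. Then
$$M+N^3\tau b^4\le2N^{-\eta}N^2b^2,\qquad\delta_\circ:=N^{-\eta}b/\tau\in(\delta_+,N^{-\eta}).\tag{4.1}$$

We use the grid of Section 3 with $t=T$. Let $\pi_k$ be the hat function centred at $t_k$ and supported in $[t_{k-1},t_{k+1}]$. For $N$ large, $\sum_k\pi_k=1$ on the time support of $\psi$. For each relevant $k$, let $I=[t_{k-2},t_{k+2}]$, with $\lambda=4\tau$.

**Step 1: the predicted encounters.** Let $h(z,z')$ be the value of $\pi_k\psi$ at an inward crossing of the sphere $\{|\xi|=b\}$, and $0$ if there is none. If a crossing has data in the support of $\psi$, then $|\dot\xi|$ is bounded below on $I$ and $|\xi|\le C\tau$. So $|\xi|^2$ is strictly convex on $I$, and the inward crossing is unique.

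The kernel $h$ is bounded and is supported in one class, for which $\mu\lesssim N\tau b^2\le1$. Thus $U\lesssim1$ and $Q\lesssim N^2\tau b^2$.

We parametrise $z'$ by the crossing time, the normal $n$ and the velocity $v'$. By Liouville's theorem, the Jacobian is $b^2(v-v')\cdot n$. Therefore
$$\iint h\,dg\,dg=b^2\int\pi_k\psi\,f_t(x,v)f_t(x,v')\,(v-v')\cdot n+O(\tau b^3).$$

Call $\{i,j\}$ an *edge* if $\min_I|\xi_{ij}^I|\le2b$, and call a path with two edges a *cherry*. For independent particles, the expected number $m$ of cherries is $\lesssim N^3\tau^2b^4$ by Lemma 2.3(ii). The probability of finding $l$ vertex-disjoint cherries is at most $m^l/l!$. This is at most $e^{-2H}$ when $l\ge e^2m+2H$.

By Theorem 3.3(i) and Lemma 2.2, the following holds with probability tending to $1$:

- $\Omega_\varepsilon$ occurs;
- the configuration is typical for all the windows $I$ above and for all long windows;
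- in each $I$, any family of disjoint cherries has $\lesssim N^3\tau^2b^4+H$ members.

Proposition 2.4(c) and (4.1) then show that $(N^2b^2)^{-1}\sum_k\sum_{i\ne j\in A_I^0}h$ converges to the announced limit. It remains to compare this sum with $\langle\nu_N,\psi\rangle$.

**Step 2: spoiled labels.** Let $A$ be the intersection of $A_I^0$ with the sets $A_J$ of the long windows that meet $I$. Its complement $D$ has $\lesssim H$ elements. We call a label $i$ *spoiled* in $I$ in the following three cases.

- (S1) $i\in D$, or $|X_i-X_j|\le20R\tau$ at time $t_I$ for some $j\in D$.
- (S2) $i\in A$, and for some $j\in A$ the number $\delta=\max(\delta_i,\delta_j)$ satisfies $\delta>\delta_\circ$ and $\min_I|\xi_{ij}^I|\le2b+8C_0\tau\delta$.
- (S3) $i$ belongs to a cherry contained in $A$.

By Proposition 2.4(a), case (S1) concerns $\lesssim H$ labels per window.

In case (S2), $2b+8C_0\tau\delta\le CN^\eta\tau\delta$, which is much smaller than $s\delta$. By (2.1), the pair forms a near triple with one of the four short windows contained in $I$. As $\delta>\delta_+$, Lemma 3.2(i) gives $\lesssim M$ such labels over all windows.

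For (S3), note that all degrees in $A$ are $\lesssim1$ by Proposition 2.4(a). Every cherry in $A$ meets a maximal disjoint family of cherries in $A$. So there are $\lesssim N^3\tau^2b^4+H$ such labels per window.

By (4.1), the total number of spoiled couples $(i,k)$ is $\lesssim N^{-\eta}N^2b^2$. A label has at most two encounters in the support of $\pi_k$, and $\lesssim1$ edges in $A_I^0$. So the terms with a spoiled label are negligible in both sums.

**Step 3: the remaining pairs.** Suppose that $i$ and $j$ are not spoiled, and that they contribute to one of the two sums. By (2.1) and (S2), they form an edge and $\delta_i,\delta_j\le\delta_\circ$. By (S1), (S2) and (S3), no third particle comes within distance $b$ of either of them during $I$.

On $I$, the true and predicted relative positions differ by $O(N^{-\eta}b)$. The true and predicted phases differ by $O(N^{-\eta})$. Moreover, the radial speed is bounded below on the support of $\psi$.

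It follows that $\xi_{ij}^I$ has a unique inward crossing, that this crossing is transversal, and that $|\xi_{ij}^I|$ decreases until then. The true relative path first hits the sphere within time $O(N^{-\eta}b)$ of this crossing. This hitting time is a binary encounter whenever it lies in the support of $\pi_k$. It is the only encounter of the pair at which $\pi_k\psi$ can be nonzero.

Since $\psi$ is Lipschitz and $b\le\tau$, the two contributions of the pair differ by $O(N^{-\eta})$. By Proposition 2.4(b), there are $\lesssim N^2b^2$ edges in $A$ over all windows. The total error is therefore $\lesssim N^{-\eta}N^2b^2$, which concludes the proof. ∎

## Appendix A. A deviation estimate with deletion

We prove Proposition 2.4. Let $n_c=\lceil N^\varepsilon(1+\mu_c)\rceil$, and note that $n_c\le H$. We call a set of labels $A$ *sparse* if
$$\#\{j\in A:(z,z_j)\in\mathcal C_c\}\le n_c\qquad\text{for all }c\text{ and all }z\in\mathcal B.$$
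Every subset of a sparse set is sparse.

**Existence of a large sparse set.** Take a net of $\mathcal B$ with mesh $N^{-2}$ and at most $N^{20}$ points. If $(z,z')\in\mathcal C(\ell,\omega)$, then $(\tilde z,z')\in\mathcal C(2\ell,2\omega)$ for the net point $\tilde z$ nearest to $z$.

Fix $c$. A *crowd* is a set of $n_c$ labels that are all related in this way to one net point. By Lemma 2.3(ii), the expected number of crowds is at most
$$N^{20}\,(Ce\mu_c/n_c)^{n_c}\le e^{-n_c}$$
for $N$ large. By independence, the probability of finding $l$ disjoint crowds is at most $e^{-ln_c}$. So, outside an event of probability $e^{-3H}$, a maximal disjoint family of crowds covers at most $4H$ labels.

We delete these labels for every class. What remains is a sparse set whose complement has at most $CH\log^2N$ elements. This gives (a).

**Sums over a sparse set.** We may assume that $h$ is symmetric. Fix a deterministic set $A$, and relabel it as $\{1,\dots,n\}$. Let
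$$\Phi_l(z)=2\sum_{j<l}h(z,z_j),\qquad\bar h(z)=\int h(z,\cdot)\,dg.$$
Then
$$\sum_{i\ne j\in A}h(z_i,z_j)=\mathcal M_n+2\sum_{j\le n}(n-j)\,\bar h(z_j),\qquad\mathcal M_m=\sum_{l\le m}\Big(\Phi_l(z_l)-\int\Phi_l\,dg\Big).$$

Suppose that $\{1,\dots,l-1\}$ is sparse. Then $\|\Phi_l\|_\infty\le U'$ for some deterministic $U'\lesssim U$. We apply the Cauchy–Schwarz inequality over the classes, together with Lemma 2.3(ii), and obtain
$$\int\Phi_l^2\,dg\le C\log^2N\sum_c\kappa_c^2\,n_c\,\mu_c=:\frac{Q'}N,\qquad Q'\lesssim Q.$$

For $|y|\le1/(2U')$, we condition on $z_1,\dots,z_{l-1}$ and drop the sparsity constraint on $z_l$. This gives
$$\mathbb E\big[e^{y\mathcal M_l}\mathbf 1_{\{1,\dots,l\}\text{ sparse}}\big]\le e^{y^2Q'/N}\,\mathbb E\big[e^{y\mathcal M_{l-1}}\mathbf 1_{\{1,\dots,l-1\}\text{ sparse}}\big].$$
We iterate and optimise in $y$. For every $x>0$,
$$\mathbb P\big(A\text{ sparse},\ |\mathcal M_n|>C(\sqrt{Q'x}+U'x)\big)\le2e^{-x}.$$

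The second sum has independent terms bounded by $C\sum_c\kappa_c\mu_c$, and $N(\sum_c\kappa_c\mu_c)^2\lesssim Q$. By Hoeffding's inequality, it is within $\lesssim\sqrt{Qx}$ of its mean outside an event of probability $2e^{-x}$. This mean is $n(n-1)\iint h\,dg\,dg$. It differs from $N^2\iint h\,dg\,dg$ by $\lesssim UH$ when $N-n\lesssim H$.

We take $x=H\log^4N$, and we apply a union bound over all $A$ whose complement has at most $CH\log^2N$ elements. This proves (c).

Point (b) is the case $h=\mathbf 1_{\mathcal C_c}$ of (c), since $H\le N$. We include these $O(\log^2N)$ kernels in the union bound. ∎

## Appendix B. The long-range part of the force

We prove Proposition 3.1. We have $|\nabla^kK^>(x)|\le C(\ell_*+|x|)^{-2-k}$, the kernel $K^>$ vanishes near $0$, and $E^>$ has bounded derivatives. Set
$$\mathcal G(t,x)=\frac1N\sum_jK^>(x-\bar X_j(t))-E^>(t,x),$$
$$\Gamma_i(t)=\int_0^t\nabla\mathcal G(u,\bar X_i)^{\mathsf T}\bar a_i\,du,\qquad\tilde\Gamma_j(t)=\int_0^t\frac1N\sum_i\nabla K^>(\bar X_i-\bar X_j)^{\mathsf T}\bar a_i\,du.$$
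Let $\mathcal R$ be the event that the following bounds hold for all $t\le T$ and all labels.

- (R1) Every ball of radius $\ell\ge\tau$ contains $\lesssim N\ell^3$ of the points $\bar X_j(t)$.
- (R2) $|\mathcal G(t,\bar X_i(t))|\lesssim N^{-7/20}$.
- (R3) $|\Gamma_i(t)|+|\tilde\Gamma_j(t)|\lesssim N^{-1/10}$.
- (R4) $\int_0^T\big|\sum_i\bar a_i\cdot\mathcal G(u,\bar X_i)\big|\,du\le N^{2/5}$.

**Probability of $\mathcal R$.** The $\bar Z_j(t)$ are independent with law $f_t$. The first three bounds follow from Bernstein's inequality, applied on grids of polynomial size. They fail with probability smaller than any power of $N$. This is immediate for (R1). For (R2) and (R3), we condition on the distinguished label. The sums are then centred up to $\lesssim1/N$, where we use (2.2) for $\tilde\Gamma_j$.

In (R2), the terms are at most $C/(N\ell_*^2)=CN^{-2/5}$, and the variance is at most $C/(N\ell_*)=CN^{-7/10}$.

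In (R3), the terms are $\lesssim1/(N\ell_*^3)=N^{-1/10}$. For the variance, we cut $[0,T]$ into a bounded number of intervals to which Lemma 2.3 applies. The time that an independent characteristic spends within distance $\ell$ of a given one has second moment at most
$$C\sum_\omega(\ell/\omega)^2\,\ell^2\omega(\omega\wedge1)^3\le C\ell^4.$$
Summing over dyadic $\ell\ge\ell_*$, we find that $\int_0^T(\ell_*+|\xi|)^{-3}\,dt$ has $L^2$ norm at most $C/\ell_*$. So the variance is $\lesssim1/(N\ell_*^2)=N^{-2/5}$.

In (R4), the diagonal part of the sum is $\lesssim1$. By (2.2), the rest is a $U$-statistic whose kernel is centred in each variable. Its second moment is $\lesssim1/\ell_*$. By Markov's inequality, (R4) fails with probability at most $CN^{-1/5}$.

**Proof of (i).** This follows from (R1), because $\delta_-\le\tau$. By a dyadic decomposition, we also get, for every $x$,
$$\frac1N\sum_j(\ell_*+|x-\bar X_j|)^{-3}\lesssim1,\qquad\frac1N\sum_j(\ell_*+|x-\bar X_j|)^{-4}\lesssim\frac1{\ell_*}.\tag{B.1}$$
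The same bounds hold for the points $X_j$, $j\in G$.

**Proof of (ii).** Let $y_j=(X_j-\bar X_j)\mathbf 1_{\{j\in G\}}$. For $i\in G$, define
$$\tilde F_i=\frac1N\sum_jK^>(\bar X_i-\bar X_j+y_i-y_j),\qquad e_i=|F_i^>-\tilde F_i|.$$
Only bad labels $j$ contribute to $e_i$. We integrate $\nabla K^>$ along the segment from $\bar X_j$ to $X_j$, and we sum over $i\in G$ with (B.1). This gives
$$\sum_{i\in G}e_i\lesssim\sum_{j\in B}\delta_j\lesssim\delta_-^{-1}.$$
Since $|y_j|\le\delta_-\ll\ell_*$, the mean value theorem and (B.1) give
$$|\tilde F_i-E^>(X_i)-\mathcal G(t,\bar X_i)|\lesssim\delta_-.$$
Point (ii) now follows from (R2), as $N^{-7/20}\le\delta_-$.

**Proof of (iii).** We may replace $F_i^>$ by $\tilde F_i$, at a cost $\lesssim\delta_-^{-1}$. By Taylor's formula,
$$\tilde F_i-E^>(X_i)=\mathcal G(t,\bar X_i)+\nabla\mathcal G(t,\bar X_i)\,y_i-\frac1N\sum_j\nabla K^>(\bar X_i-\bar X_j)\,y_j+\mathcal E_i,$$
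where $\sum_{i\in G}|\mathcal E_i|\lesssim\ell_*^{-1}\sum_i\delta_i^2\lesssim N^{3/10}$ by (B.1). We multiply by $\bar a_i$, sum over $i\in G$ and integrate in time.

• By (R4) and (R2), the first term gives $\lesssim N^{2/5}+|B|N^{-7/20}\lesssim N^{2/5}$.

• The second term gives $\sum_i\int_0^t\dot\Gamma_i\cdot y_i\,du$. We have $|y_i|,|\dot y_i|\le\delta_i$. Integration by parts and (R3) bound it by $\lesssim N^{-1/10}\sum_i\delta_i\lesssim N^{2/5}$.

• In the third term, we extend the sum to all labels $i$. By (B.1), this costs $\lesssim|B|\delta_-\lesssim\delta_-^{-1}$. The extended sum is $-\sum_j\int_0^t\dot{\tilde\Gamma}_j\cdot y_j\,du$, which is bounded like the second term. ∎
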